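\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\gr}{gr}

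\title{Elliptic affine Springer fibers and toric transforms of plane branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Goresky--Kottwitz--MacPherson purity conjecture for the elliptic elements of $\mathfrak{gl}_N(\C((x)))$ whose spectral branch $x=t^N$, $y=t^D+\cdots$ has $\gcd(N,D)\le 3$, or has next characteristic exponent at most $D+2$. This settles the conjecture for all elliptic elements when $N\le 7$ or $N=9$, in every partial affine flag variety. It also covers infinite families of branches with three Puiseux pairs. In all these cases the integral cohomology is torsion-free and vanishes in odd degrees, and we give a positive combinatorial formula for the Betti numbers. The main step applies to every elliptic element. It compares the affine Springer fiber with the Jacobi factor of a toric transform of the branch.
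\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the cohomology of elliptic affine Springer fibers for $GL_N$ over $\C$. An element $\gamma\in\mathfrak{gl}_N(\C((x)))$ is \emph{elliptic} if its characteristic polynomial is irreducible. Its affine Springer fiber of type $\nu$, for a composition $\nu$ of $N$, parametrizes the $\gamma$-stable periodic lattice chains of type $\nu$ \cite{KL}. It is a disjoint union of copies of a projective variety $X^\nu_\gamma$, which is usually very singular. Goresky, Kottwitz and MacPherson conjectured that the homology of affine Springer fibers is pure \cite{GKM1}, and proved this for equivalued elements \cite{GKM2}.

We identify $\gamma$ with a generator of the field $\C((t))$, where $t^N=x$. If the affine Springer fiber is nonempty, then after adding a scalar matrix and rescaling we may write
\[
\gamma=t^D(1+\eps),\qquad D\ge 1,\quad \eps\in t\C[[t]].
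\]
Put $a=\gcd(N,D)$. If $a>1$, let $k$ be the smallest exponent occurring in $\eps$ that is not divisible by $a$. The case $a=1$ is equivalued. Our main result, proved as Theorem \ref{thm:main}, is the following.

\begin{theorem}\label{thm:intromain}
Assume that one of the following holds:
\[
\text{\rm(i) } a\le 3;\qquad \text{\rm(ii) } k\le 2;\qquad \text{\rm(iii) } k=3 \text{ and } a\le 5.
\]
Then for every $\nu$, the group $H^*(X^\nu_\gamma,\Z)$ is torsion-free and vanishes in odd degrees, and $H^{2i}(X^\nu_\gamma,\Q)$ is pure of Hodge type $(i,i)$.
\end{theorem}

For $N>1$ one can always arrange that $a$ is a proper divisor of $N$, which gives the next statement.

\begin{corollary}\label{cor:introrank}
For $N\le 7$ and for $N=9$, the purity conjecture holds for every elliptic element of $\mathfrak{gl}_N(\C((x)))$ and every partial affine flag variety.
\end{corollary}

\subsection{Toric transforms and Betti numbers}

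The spectral branch of $\gamma$ has local ring $R=\C[[x,\gamma]]$. Its \emph{toric transform} is the plane branch with local ring
\[
R'=\C[[T,\eps]]\supset R,\qquad T=t^a.
\]
Let $X'$ be the Jacobi factor of $R'$, that is, the variety of $R'$-stable lattices $L\subset\C((t))$ of index zero. On the $a$-dimensional space $L/TL$ the element $\eps$ acts nilpotently. For a partition $\lambda$ of $a$, let $X'_\lambda\subset X'$ be the locus where it has Jordan type $\lambda$.

Call a variety \emph{even} if its compactly supported cohomology has the properties listed in Theorem \ref{thm:intromain}, and write $w(-)$ for the weight polynomial. In \eqref{eq:A} we define polynomials $A^\nu_\lambda(q)\in\Z_{\ge0}[q]$, depending only on $N,D,\nu,\lambda$, as explicit finite sums. The following result, proved as Theorem \ref{thm:reduction}, places no restriction on $a$ or $k$.

\begin{theorem}\label{thm:introreduction}
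For every $\gamma$ as above,
\[
w(X^\nu_\gamma)=\sum_{\lambda\vdash a}w(X'_\lambda)\,A^\nu_\lambda(q).
\]
If all the $X'_\lambda$ are even, then $X^\nu_\gamma$ is even and this is its Poincar\'e polynomial.
\end{theorem}

The strata $X'_\lambda$ depend only on $T$ and $\eps$, so checking the hypothesis once handles infinitely many pairs $(N,D)$. We check it when $R'$ is smooth or a simple singularity, and when $a=3$. We do not claim that it holds for every branch.

\subsection{Relation to compactified Jacobians}

For $\nu=(N)$, the variety $X^\nu_\gamma$ is the Jacobi factor of $R$, the local contribution of the branch to a compactified Jacobian. Affine pavings were constructed by Lusztig and Smelt for $\gamma=t^D$ \cite{LS}. Piontkowski constructed them for branches with one Puiseux pair and for the characteristic exponents $(4,2q,s)$, $(6,8,s)$, $(6,10,s)$ \cite{Pio}; all of these have $a\le 2$. The closest work to ours is that of Gorsky, Mazin and Oblomkov \cite{GMO}, who paved the Jacobi factor for $k=1$ and arbitrary $a$. Deng and Su extended this to the Hilbert schemes of the same singularities \cite{DS}.

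For arbitrary branches, the weight polynomials were computed by Kivinen and Tsai \cite{KT}, and motivic classes are studied in the recent preprint \cite{Mot}. Such invariants determine the Betti numbers once purity is known.

In the language of curves, Theorem \ref{thm:intromain} gives the following; see Section \ref{sec:curves}.

\begin{corollary}\label{cor:introbranch}
Consider a plane branch with characteristic exponents $(\beta_0;\beta_1,\ldots,\beta_g)$. Its Jacobi factor is even if $\gcd(\beta_0,\beta_1)\le3$ or $\beta_2-\beta_1\le 2$. In particular, it is even for every plane branch of multiplicity at most $7$ or equal to $9$.
\end{corollary}

The first condition covers all branches whose knot is a two- or three-strand cable of a torus knot. The second allows arbitrarily large $\gcd(\beta_0,\beta_1)$. It includes branches with three Puiseux pairs, such as $(t^8,\,t^{12}+t^{14}+t^s)$ for odd $s\ge15$. We are not aware of an earlier purity result for any branch with three pairs.

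Our proof builds on three earlier ideas. We solve the equations of an affine Springer fiber along a Moy--Prasad filtration, as in \cite{GKM2}. We use the admissibility condition and the dimension statistic of \cite{GMO}. Finally, we sort lattices by the module they generate over a larger ring, as Huang, Jiang and Oblomkov do with the normalization of a torus knot singularity \cite{HJO}. Here the larger ring is $R'$, and the Iwahori subgroup defining the Schubert cells moves with the lattice. This freedom lets us remove the obstructions when $k>1$.

\subsection{Organization}

Section \ref{sec:asf} fixes notation. In Section \ref{sec:cells} we give a criterion for the intersection of an affine Springer fiber with a Schubert cell to be an affine space. In Section \ref{sec:reduction} we use it to prove Theorem \ref{thm:introreduction}. In Section \ref{sec:jordan} we compute the Jordan strata and deduce Theorem \ref{thm:intromain}. Section \ref{sec:curves} contains the consequences for planar curves.

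\section{Affine Springer fibers}\label{sec:asf}

In this section we describe our varieties in terms of lattices and collect the facts about cohomology that we need. All varieties are reduced and of finite type over $\C$, and they may be reducible or empty.

\subsection{Lattices}

Let $K=\C((t))$, $x=t^N$ and $\cO=\C[[x]]$. Write $\ord$ for the $t$-adic valuation. Throughout, $\gamma=t^D(1+\eps)$ generates $K$ over $\C((x))$, with $D\ge1$ and $\ord\eps>0$. We allow $N$ to divide $D$. Write
\[
N=am,\qquad D=an,\qquad T=t^a,\qquad\text{so that}\qquad x=T^m,\quad \gamma=T^n(1+\eps),
\]
where $m$ and $n$ are coprime.

A \emph{lattice} is a finitely generated $\cO$-submodule $M\subset K$ of rank $N$. Its \emph{index} is $p-\dim M/t^p\C[[t]]$ for $p\gg0$. Fix a composition $\nu=(\nu_1,\ldots,\nu_s)$ of $N$. A \emph{chain} is a sequence of lattices
\[
M_0\supset M_1\supset\cdots\supset M_s=xM_0,\qquad \dim M_{h-1}/M_h=\nu_h.
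\]

\begin{definition}
The variety $X^\nu_\gamma$ parametrizes the chains with $M_0$ of index zero and $\gamma M_h\subset M_h$ for all $h$.
\end{definition}

Multiplication by powers of $t$ identifies $X^\nu_\gamma$ with the variety of $\gamma$-stable chains of any other fixed index. The ring $R=\cO[\gamma]$ contains $t^p\C[[t]]$ for some $p$. Hence every $\gamma$-stable lattice of index zero lies between $t^p\C[[t]]$ and $t^{-p}\C[[t]]$, and $X^\nu_\gamma$ and $X'$ are projective. We treat families of lattices as vector bundles by passing to such finite-dimensional subquotients of $K$. We will often use that a map of vector bundles of constant rank on a variety has subbundles as its kernel and image.

\subsection{Even varieties}

A \emph{stratification} is a finite partition into locally closed subsets which can be ordered so that all initial unions are closed. Stratifying each stratum gives a stratification again. An \emph{affine bundle of rank $d$} is a Zariski locally trivial fibration with fiber $\A^d$.

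\begin{definition}
A variety $Y$ is \emph{even} if $H^*_c(Y,\Z)$ is torsion-free and vanishes in odd degrees, and $H_c^{2i}(Y,\Q)$ is pure of type $(i,i)$ for all $i$. For any $Y$, put
\[
w(Y)=\sum_{i,j}(-1)^i\dim \gr^W_jH^i_c(Y,\Q)\,q^{j/2}.
\]
\end{definition}

If $Y$ is even, then $w(Y)=\sum_i\dim H^{2i}_c(Y,\Q)\,q^i$.

\begin{lemma}\label{lem:even}
\begin{enumerate}
\item The polynomial $w$ is additive over stratifications, and a variety stratified by even varieties is even.
\item Let $f\colon Y\to B$ be an affine bundle of rank $d$, or the projectivization of a vector bundle of rank $d+1$. Then $Y$ is even if and only if $B$ is even. Moreover, $w(Y)$ equals $q^dw(B)$, respectively $(1+q+\cdots+q^d)w(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from the long exact sequence of a closed subset and its complement. For an affine bundle, the trace map gives $H^i_c(Y)\cong H^{i-2d}_c(B)(-d)$. For a projective bundle, $H^i_c(Y)\cong\bigoplus_{j=0}^dH_c^{i-2j}(B)(-j)$. Both isomorphisms hold integrally and respect mixed Hodge structures.
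\end{proof}

\section{Intersections with Schubert cells}\label{sec:cells}

In this section we prove Proposition \ref{prop:cell}, which supplies the affine spaces used later.

\subsection{Grids and patterns}

A \emph{grid} is a sequence of lattices $(L^j)_{j\in\Z}$ such that
\[
L^{j+1}\subset L^j,\qquad \dim L^j/L^{j+1}=1,\qquad L^{j+a}=TL^j,\qquad \eps L^j\subset L^{j+1}.
\]
Since $L^{j+N}=xL^j$, a grid determines an Iwahori subgroup of $GL_N(\C((x)))$. The \emph{position} of a chain $M_\bullet$ relative to the grid is the sequence of sets
\[
\Delta_h=\{j\in\Z: M_h\cap L^j\not\subset L^{j+1}\},\qquad 0\le h\le s.
\]
The chains with a given position form a Schubert cell. The map $L^j/L^{j+1}\to L^{j+D}/L^{j+D+1}$ induced by $\gamma$ is bijective, so a $\gamma$-stable chain satisfies $\Delta_h+D\subset\Delta_h$.

\begin{definition}
A \emph{pattern} is a sequence $\Delta=(\Delta_0\supset\cdots\supset\Delta_s)$ of cofinite subsets of $\Z_{\ge0}$ with
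\[
0\in\Delta_0,\qquad \Delta_s=\Delta_0+N,\qquad |\Delta_{h-1}\setminus\Delta_h|=\nu_h,\qquad \Delta_h+D\subset\Delta_h.
\]
A pair $(j,d)\in\Z/N\times\Z$ is an \emph{inversion} if there are $h$ and $b\in\Delta_h$ with $b\equiv j\pmod N$ and $b+d\notin\Delta_h$. Let $\dim\Delta$ be the number of inversions with $1\le d\le D$. For $d\ge1$, put
\[
O_d=\{i\in\Z/a:\ (j,D+d)\text{ is an inversion for all }j\equiv i\!\!\pmod a\}.
\]
The pattern is \emph{admissible} if $O_1=\emptyset$.
\end{definition}

For $\nu=(N)$, admissibility and $\dim\Delta$ are the notions of \cite{GMO}. There are finitely many admissible patterns. Indeed, if $b\in\Delta_0$, then $b,b+D,\ldots,b+(m-1)D$ represent all classes modulo $N$ that are congruent to $b$ modulo $a$. Admissibility therefore gives an element of $\Delta_0$ that is congruent to $b+1$ modulo $a$ and at most $b+mD+1$. Starting from $b=0$, this bounds the complement of $\Delta_0$.

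\begin{lemma}\label{lem:O}
Let $d\ge1$ and $i\in O_d$, and let $j_0\in\{0,\ldots,a-1\}$ represent $i+d$. Then $j_0\notin\Delta_0$. In particular, $O_d\ne\Z/a$.
\end{lemma}

\begin{proof}
Suppose that $j_0\in\Delta_0$, and let $j$ be the class of $j_0-D-d$ modulo $N$. Then $j\equiv i\pmod a$. Let $b\in\Delta_h$ be congruent to $j$. The number $b+D+d$ is congruent to $j_0$ modulo $N$, and it exceeds $j_0$ because $b\ge0$ and $D\ge a$. Hence it lies in $\Delta_0+N\subset\Delta_h$. So $(j,D+d)$ is not an inversion, a contradiction. Since $0\in\Delta_0$, it follows that $-d\notin O_d$.
\end{proof}

\subsection{The cells}

\begin{proposition}\label{prop:cell}
Let $\Delta$ be a pattern and let $B$ be a variety carrying a family of grids. Assume that at every point of $B$ the map
\begin{equation}\label{eq:hyp}
\eps\colon L^{j-1}/L^j\to L^j/L^{j+1}\quad\text{is nonzero whenever } 0<j<a \text{ and } j\notin\Delta_0.
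\end{equation}
Let $Z^\Delta$ be the variety of pairs consisting of a point of $B$ and a $\gamma$-stable chain in position $\Delta$ relative to its grid. If $\Delta$ is not admissible, then $Z^\Delta$ is empty. If $\Delta$ is admissible, then $Z^\Delta\to B$ is an affine bundle of rank $\dim\Delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} The statement is local on $B$. So we may assume that $B$ is affine and nonempty, and that there are sections $z_j$ of $L^j$ generating $L^j/L^{j+1}$, with $z_{j+a}=Tz_j$. In the topological basis $(z_j)$, the grid and the operator $T$ are constant, while the matrix entries of $\eps$ are regular functions on $B$.

Let $\fg$ be the algebra of $\C((x))$-linear operators and $\fh\subset\fg$ the subalgebra commuting with $T$. For $j\in\Z/N$ and $d\in\Z$, define $E_{j,d}\in\fg$ by
\[
E_{j,d}\,z_b=\begin{cases}z_{b+d}&\text{if } b\equiv j\pmod N,\\0&\text{otherwise.}\end{cases}
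\]
Let $\fg_d$ be the span of the $E_{j,d}$, so that elements of $\fg$ are sums $\sum_{d\ge d_0}\xi_d$ with $\xi_d\in\fg_d$. The space $\fh_d=\fh\cap\fg_d$ has the basis $F_{i,d}=\sum_{j\equiv i\ (a)}E_{j,d}$, for $i\in\Z/a$. We have
\[
\eps=\eps_1+\eps_2+\cdots,\qquad \eps_1=\sum_{i\in\Z/a}\kappa_iF_{i,1},\qquad \kappa_i\in\C[B].
\]
Lemma \ref{lem:O} and \eqref{eq:hyp} show that
\begin{equation}\label{eq:unit}
\kappa_{i+d-1}\text{ is invertible on $B$ for all $d\ge1$ and } i\in O_d.
\end{equation}

Let $M^\Delta_h$ be the closed span of the $z_b$ with $b\in\Delta_h$, and let $\fp\subset\fg$ be the algebra preserving this chain. It is the closed span of the $E_{j,d}$ for which $(j,d)$ is not an inversion. Put $\fq_d=\fg_d/(\fg_d\cap\fp)$. Then $\fq_d=0$ for $d\gg0$, and $\dim\Delta=\sum_{d=1}^D\dim\fq_d$.

Since $T^n\in\fp\cap\fg_D$, there are maps $\partial_d=[T^n,-]\colon\fq_d\to\fq_{D+d}$. They are given by
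\[
[T^n,E_{j,d}]=E_{j,D+d}-E_{j-D,D+d}.
\]
As $D$ generates $a\Z/N\Z$, the space $\coker\partial_d$ has a basis $[i]$ indexed by $i\in O_d$. The image of $E_{j,D+d}$ in it is $[j\bmod a]$, where we set $[i]=0$ for $i\notin O_d$. In particular, $T^nF_{i,d}$ maps to $m[i]$.

\emph{Step 2: successive approximation.} Put $U_d=1+\fg_{\ge d}$ for $d\ge1$, and $H=U_1\cap\fp$. By the Bruhat decomposition, $g\mapsto gM^\Delta_\bullet$ identifies the Schubert cell with $U_1/H$. The chain $gM_\bullet^\Delta$ is $\gamma$-stable exactly when $g^{-1}\gamma g\in\fp$.

Let $C_d=U_1/U_{d+1}H$ for $d\ge0$. Left multiplication by $1+\fg_d$ makes $C_d\to C_{d-1}$ a torsor under $\fq_d$. Let $Y_d\subset B\times C_d$ be the closed subscheme defined by
\[
g^{-1}\gamma g\in\fp+\fg_{>D+d}.
\]
Then $Y_0=B$, and $Z^\Delta$ is the reduced scheme of $Y_d$ for $d\gg0$.

If $g$ represents a point of $Y_d$, let $\omega(g)\in\fq_{D+d+1}$ be the class of $g^{-1}\gamma g$ modulo $\fp+\fg_{>D+d+1}$. This class is unchanged when $g$ is multiplied by $U_{d+2}$, or on the right by $H$. For $\xi\in\fg_{d+1}$ we have
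\begin{equation}\label{eq:first}
\omega((1+\xi)g)=\omega(g)+\partial_{d+1}\xi.
\end{equation}
Thus $\omega$ induces a morphism $o_d\colon Y_d\to\coker\partial_{d+1}$. Let $Z_d=o_d^{-1}(0)$. By \eqref{eq:first}, $Y_{d+1}$ is a torsor over $Z_d$ under the vector space $\ker\partial_{d+1}$. All these schemes are affine, so the torsor is trivial:
\begin{equation}\label{eq:torsor}
Y_{d+1}\cong Z_d\times\ker\partial_{d+1}.
\end{equation}
For $d=0$, the obstruction is the class of $T^n\eps_1$, namely $o_0=m\sum_{i\in O_1}\kappa_i[i]$. If $\Delta$ is not admissible, this vanishes nowhere by \eqref{eq:unit}, and $Z^\Delta$ is empty. From now on let $\Delta$ be admissible, so that $Z_0=B$.

\emph{Step 3: removing the higher obstructions.} Let $d\ge1$ and $\eta\in\fh_d$. Since $\eta$ commutes with $T$,
\[
(1+\eta)^{-1}\gamma(1+\eta)=\gamma+(1+\eta)^{-1}T^n[\eps,\eta]\equiv\gamma+T^n[\eps_1,\eta]\pmod{\fg_{>D+d+1}}.
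\]
So $\fh_d$ acts on $Y_d$ through the natural map $\fh_d\to\ker\partial_d$, and
\begin{equation}\label{eq:second}
o_d(\eta\cdot y)=o_d(y)+\phi(\eta),
\end{equation}
where $\phi(\eta)$ is the class of $T^n[\eps_1,\eta]$ in $\coker\partial_{d+1}$. The map $\phi$ is linear in $\eta$ and depends on $y$ only through its image in $B$. From $[\eps_1,F_{i,d}]=\kappa_{i+d}F_{i,d+1}-\kappa_{i-1}F_{i-1,d+1}$ we get
\[
\phi(F_{i,d})=m\kappa_{i+d}\,[i]-m\kappa_{i-1}\,[i-1].
\]

Let $\fs\subset\fh_d$ be the span of the $F_{i,d}$ with $i\in O_{d+1}$. By Lemma \ref{lem:O} we can order $O_{d+1}$ by cutting the cycle $\Z/a$ at an element outside it. In this order the matrix of $\phi|_{\fs}$ is triangular, and its diagonal entries are invertible by \eqref{eq:unit}. Hence $\phi\colon\fs\to\coker\partial_{d+1}$ is an isomorphism over $B$.

By \eqref{eq:second}, the action map $\fs\times Z_d\to Y_d$ is then an isomorphism. Assume inductively that $Z_{d-1}$ is the product of $B$ and an affine space. Then $Y_d$ is nonempty and $\fs$ acts freely on it, so $\fs$ embeds in $\ker\partial_d$. By \eqref{eq:torsor},
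\[
Z_d\cong Y_d/\fs\cong Z_{d-1}\times(\ker\partial_d/\fs).
\]
This completes the induction, and shows that $Z^\Delta$ is the product of $B$ and an affine space. Since $O_1=\emptyset$, the dimension of this affine space is
\[
\sum_{d\ge1}\bigl(\dim\ker\partial_d-|O_{d+1}|\bigr)
=\sum_{d\ge1}\bigl(\dim\ker\partial_d-|O_d|\bigr)
=\sum_{d\ge1}\bigl(\dim\fq_d-\dim\fq_{D+d}\bigr)=\dim\Delta.\qedhere
\]
\end{proof}

\begin{remark}
If $\ord\eps=1$, the constant grid $L^j=t^j\C[[t]]$ satisfies \eqref{eq:hyp} for every pattern, and for $\nu=(N)$ we recover the paving of \cite{GMO}. If $\ord\eps>1$, all the maps in \eqref{eq:hyp} vanish for this grid. For this reason we now let the grid vary.
\end{remark}

\section{Reduction to the toric transform}\label{sec:reduction}

In this section we prove Theorem \ref{thm:introreduction}. For a partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_\ell>0)$ of $a$, put
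\[
p_i=\lambda_{i+1}+\cdots+\lambda_\ell,\qquad I_\lambda=\{p_1,\ldots,p_\ell\}\subset\{0,\ldots,a-1\}.
\]
Note that $p_\ell=0$. For a pattern $\Delta$, let
\[
\gap_\lambda(\Delta)=\sum_{i=1}^\ell\#\{j:\ 0\le j<p_i,\ j\notin\Delta_0\}.
\]
The polynomials of the introduction are
\begin{equation}\label{eq:A}
A^\nu_\lambda(q)=\sum_{\substack{\Delta\text{ admissible}\\ I_\lambda\subset\Delta_0}}q^{\dim\Delta+\gap_\lambda(\Delta)}.
\end{equation}

\subsection{Grids over a Jordan stratum}

Fix $\lambda$ and put $S=X'_\lambda$. On $S$ we have the vector bundle $V=L/TL$ with the nilpotent endomorphism $e$ induced by $\eps$. For $u\ge1$, the quotient $Q^u=e^{u-1}V/e^uV$ is a vector bundle of rank $\lambda'_u$, where $\lambda'$ is the transposed partition. Put $Q=Q^1=V/eV$. Multiplication by $e$ gives surjections $Q=Q^1\to Q^2\to\cdots$.

Let $\widehat S\to S$ parametrize the complete flags $Q_1\subset\cdots\subset Q_\ell=Q$ such that $Q_{\lambda'_u}\to Q^u$ is an isomorphism for all $u\le\lambda_1$. To give such a flag, one first splits each surjection $Q^u\to Q^{u+1}$ and then refines the resulting partial flag. So $\widehat S\to S$ is a composition of affine bundles and projective bundles.

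Let $B\to\widehat S$ parametrize the splittings $\sigma\colon Q\to V$ of the projection $V\to Q$. This is an affine bundle of rank $\ell(a-\ell)$. For a point $\sigma$ of $B$, put
\[
V_i=V_i^\sigma=\C[e]\cdot\sigma(Q_i),\qquad V_0=0.
\]

\begin{lemma}\label{lem:frame}
The $\C[e]$-module $V_i/V_{i-1}$ is cyclic of dimension $\lambda_i$. The image of $V_i$ in $Q$ is $Q_i$, and the preimage of $Q_{i-1}$ in $V_i$ is $eV_i+V_{i-1}$.
\end{lemma}

\begin{proof}
Choose $v_1,\ldots,v_\ell$ such that $v_1,\ldots,v_i$ span $\sigma(Q_i)$. The vectors $e^{u-1}v_h$ with $h\le\lambda'_u$ project to a basis of $Q^u$. Hence the $e^{u-1}v_h$ with $1\le u\le\lambda_h$ form a basis of $V$, and $\dim V_i\ge\lambda_1+\cdots+\lambda_i$. On the other hand, the Jordan type of the submodule $V_i$ is contained in $\lambda$ and has at most $i$ parts. So equality holds, which proves the first claim.

The second claim is immediate. For the third, the preimage contains $eV_i+V_{i-1}$, and both have codimension one in $V_i$.
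\end{proof}

We refine $V_\bullet$ to a complete decreasing flag $V=V^0\supset\cdots\supset V^a=0$ by setting
\[
V^{p_i+u}=e^uV_i+V_{i-1},\qquad 0\le u\le\lambda_i.
\]
For $0\le j\le a$, let $L^j_\sigma\subset L$ be the preimage of $V^j$, and extend by $L_\sigma^{j+a}=TL^j_\sigma$. This is a family of grids on $B$, and the grid $L_\sigma^\bullet$ depends only on $L$ and $V_\bullet^\sigma$. Since $V_i/V_{i-1}$ is cyclic, the map $\eps\colon L_\sigma^{j-1}/L_\sigma^j\to L_\sigma^j/L_\sigma^{j+1}$ is nonzero for $0<j<a$ with $j\notin I_\lambda$. Thus \eqref{eq:hyp} holds for every pattern with $I_\lambda\subset\Delta_0$.

\subsection{The comparison}

\begin{theorem}\label{thm:reduction}
We have $w(X^\nu_\gamma)=\sum_{\lambda\vdash a}w(X'_\lambda)A^\nu_\lambda(q)$. If every $X'_\lambda$ is even, then $X^\nu_\gamma$ is even.
\end{theorem}

\begin{proof}
To a $\gamma$-stable chain $M_\bullet$ we attach
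\[
L=R'M_0,\qquad c=\dim L/M_0,\qquad W=(M_0+TL)/TL,\qquad r=\dim W,
\]
together with the Jordan type $\lambda$ of $\eps$ on $L/TL$. The lattice $L$ is the image of the multiplication map $R'\otimes M_0\to K$. So the level sets of $c$ stratify $X^\nu_\gamma$, and $L$ varies algebraically on each of them. We stratify further by $\lambda$ and then by $r$.

Fix $c$, $\lambda$ and $r\ge\ell$, and keep the notation of the previous subsection. After multiplying by $t^c$, the corresponding stratum becomes the variety $Y$ of $\gamma$-stable chains with $L\in S$ and with the given $c$ and $r$. Since $M_0$ generates $L$ over $R'$, the map $W\to Q$ is surjective; in particular there are no strata with $r<\ell$. Put $\widehat Y=Y\times_S\widehat S$ and
\[
\widetilde Y=\{(M_\bullet,\sigma)\in Y\times_SB:\ \sigma(Q)\subset W\}.
\]
Then $\widetilde Y\to\widehat Y$ is an affine bundle of rank $\ell(r-\ell)$.

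Stratify $\widetilde Y$ into pieces $\widetilde Y^\Delta$ according to the position $\Delta$ of $M_\bullet$ relative to $L^\bullet_\sigma$. We have $M_0\subset L^0_\sigma$. Moreover $\sigma(Q_i)\subset W$ lies in $V^{p_i}$ but not in $V^{p_i+1}$. So every position that occurs is a pattern with
\begin{equation}\label{eq:patterns}
I_\lambda\subset\Delta_0,\qquad |\Z_{\ge0}\setminus\Delta_0|=c,\qquad |\Delta_0\cap[0,a)|=r.
\end{equation}

Fix any pattern satisfying \eqref{eq:patterns}, and let $Z^\Delta\to B$ be as in Proposition \ref{prop:cell}. Let $(M_\bullet,\tau)\in Z^\Delta$, write $L=L^0_\tau$, and let $W$ be the image of $M_0$ in $V=L/TL$. Then
\[
\dim (W\cap V_i^\tau)=r_i:=|\Delta_0\cap[p_i,a)|.
\]
Since $p_h\in\Delta_0$, there is a vector in $W\cap V^\tau_h$ outside $eV^\tau_h+V^\tau_{h-1}$. By Lemma \ref{lem:frame}, its image lies in $Q_h\setminus Q_{h-1}$. Hence
\begin{equation}\label{eq:onto}
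W\cap V_i^\tau\to Q_i\quad\text{is surjective for all } i.
\end{equation}
For $i=\ell$, this and Nakayama's lemma give $R'M_0=L$. So $M_\bullet\in Y$.

We compare $\widetilde Y^\Delta$ and $Z^\Delta$ through the variety $P^\Delta$ of triples $(M_\bullet,\sigma,\tau)$ such that $(M_\bullet,\sigma)\in\widetilde Y^\Delta$, the splittings $\sigma$ and $\tau$ lie over the same point of $\widehat S$, and $V_\bullet^\sigma=V^\tau_\bullet$. The last condition implies that the two grids coincide, so we have projections
\[
\widetilde Y^\Delta\longleftarrow P^\Delta\longrightarrow Z^\Delta.
\]
By Lemma \ref{lem:frame}, both $V_i^\sigma$ and $V_i^\tau$ have dimension $a-p_i$. Therefore $V_\bullet^\sigma=V_\bullet^\tau$ is equivalent to $\tau(Q_i)\subset V_i^\sigma$ for all $i$, and also to $\sigma(Q_i)\subset V_i^\tau$ for all $i$.

Locally on $\widehat S$, choose a basis of $Q$ adapted to the flag $Q_\bullet$. A point in a fiber of the left projection is a choice, for each $i$, of a lift of the $i$th basis vector along $V_i^\sigma\to Q_i$. A point in a fiber of the right projection is a choice of such lifts along \eqref{eq:onto}. These are surjections of vector bundles. So the two projections are affine bundles, of ranks $\sum_i(a-p_i-i)$ and $\sum_i(r_i-i)$ respectively.

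Now apply Proposition \ref{prop:cell} and Lemma \ref{lem:even}. The piece $\widetilde Y^\Delta$ is empty unless $\Delta$ is admissible. If $S$ is even, then so are, in turn,
\[
\widehat S,\quad B,\quad Z^\Delta,\quad P^\Delta,\quad \widetilde Y^\Delta,\quad \widetilde Y,\quad \widehat Y,\quad Y.
\]
This proves the second assertion.

For the first, note that $w(\widehat Y)$ and $w(\widehat S)$ are obtained from $w(Y)$ and $w(S)$ by multiplying by the same nonzero polynomial. Adding up the ranks of the affine bundles gives $w(Y)=w(S)\sum_\Delta q^{d(\Delta)}$. The sum runs over the admissible patterns satisfying \eqref{eq:patterns}, and
\begin{align*}
d(\Delta)&=\ell(a-\ell)+\dim\Delta+\sum_i(r_i-i)-\sum_i(a-p_i-i)-\ell(r-\ell)\\
&=\dim\Delta+\sum_{i=1}^\ell\bigl((a-r)-(a-p_i-r_i)\bigr).
\end{align*}
Here $a-r$ counts the elements of $[0,a)\setminus\Delta_0$, and $a-p_i-r_i$ counts those of $[p_i,a)\setminus\Delta_0$. Thus $d(\Delta)=\dim\Delta+\gap_\lambda(\Delta)$. Summing over $c$, $r$ and $\lambda$ finishes the proof.
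\end{proof}

\section{Jordan strata}\label{sec:jordan}

In this section we verify the hypothesis of Theorem \ref{thm:reduction} in the cases of Theorem \ref{thm:intromain}. Subtracting an element of $T\C[[T]]$ from $\eps$ changes neither $R'$ nor the strata $X'_\lambda$. When studying these strata for $a>1$, we may therefore assume that $\ord\eps=k$. The multiplicity of $R'$ is $\min(a,k)$.

\subsection{Simple singularities}

\begin{proposition}\label{prop:simple}
Suppose that $a\le2$, or $k\le2$, or $(a,k)\in\{(4,3),(5,3)\}$. Then every $X'_\lambda$ is even.
\end{proposition}

\begin{proof}
In these cases $R'$ is smooth or of type $A_{2\delta}$, $E_6$ or $E_8$. A simple curve singularity has finitely many isomorphism classes of indecomposable torsion-free modules \cite{GK}. Two points of $X'$ are isomorphic as modules exactly when they lie in the same orbit of $1+t\C[[t]]$. This group acts through a finite-dimensional commutative unipotent quotient, so its orbits are affine spaces. The Jordan type is constant on orbits. Hence $X'_\lambda$ is stratified by finitely many affine spaces.
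\end{proof}

\begin{corollary}\label{cor:k2}
Let $k=2$, and put $\delta=\dim\C[[t]]/R'$ and $\mu_i=\min(i,\lfloor a/2\rfloor)$. The Poincar\'e polynomial of $X_\gamma^\nu$ is
\[
\sum_{i=0}^{\delta}q^{\delta-i}A^\nu_{(a-\mu_i,\,\mu_i)}(q).
\]
\end{corollary}

\begin{proof}
Write $T=\alpha+\beta$, where $\alpha$ and $\beta$ are even and odd series in the uniformizer $\sqrt\eps$. Then $R'=\C[[\eps]]\oplus\C[[\eps]]\beta$ and $\ord\beta=2\delta+1$. Every $R'$-lattice is isomorphic to one lying between $R'$ and $\C[[t]]$. These are the rings
\[
L_i=\C[[\eps]]\oplus\C[[\eps]]\,\eps^{-i}\beta,\qquad 0\le i\le\delta,
\]
and the orbit corresponding to $L_i$ has dimension $\delta-i$. Since $L_i$ has rank two over $\C[[\eps]]$, the Jordan type of $L_i/TL_i$ is $(a-\mu,\mu)$, where $\mu$ is maximal with $T\in\eps^\mu L_i$. Thus $\mu=\min(i,\frac12\ord\alpha)$. If $a$ is even, then $\ord\alpha=a$. If $a$ is odd, then $\ord\alpha>a=2\delta+1$. In both cases $\mu=\mu_i$.
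\end{proof}

\begin{example}
We test the formula on a known case. Let $N=4$, $\nu=(4)$ and $\gamma=t^4+t^6+t^7$, so that $D=a=4$ and $k=\delta=2$. An admissible pattern is given by a subset of $\Z_{\ge0}$ that contains $0$ and is stable under adding $4$ and $5$. There are fourteen of these, and \eqref{eq:A} gives
\begin{align*}
A_{(4)}&=1+q+2q^2+3q^3+3q^4+3q^5+q^6,\\
A_{(3,1)}&=1+q^2+q^3+q^4+q^5,\\
A_{(2,2)}&=1+q^2+q^3+q^4.
\end{align*}
The Poincar\'e polynomial is therefore
\[
q^2A_{(4)}+qA_{(3,1)}+A_{(2,2)}=1+q+2q^2+3q^3+4q^4+4q^5+4q^6+3q^7+q^8.
\]
This agrees with \cite{Pio} for the branch $(t^4,t^6+t^7)$.
\end{example}

\subsection{The case $a=3$}

Here there may be infinitely many orbits, so we need another argument. Define $J_k(q)$ for $k$ prime to $3$ by setting $J_k=0$ for $k<0$ and
\[
J_k=q^{k-1}+\sum_{j=2}^kq^{k-1-\lceil j/3\rceil}+J_{k-3}\qquad(k>0).
\]

\begin{proposition}\label{prop:cubic}
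Let $a=3$. The strata $X'_{(3)}$, $X'_{(2,1)}$ and $X'_{(1,1,1)}$ are even. Their weight polynomials are, respectively,
\[
q^{k-1},\qquad \sum_{j=2}^kq^{k-1-\lceil j/3\rceil},\qquad J_{k-3}(q).
\]
In particular, $X'$ is even and $w(X')=J_k$.
\end{proposition}

\begin{proof}
Put $\cO'=\C[[T]]$. The ring $R'$ has the $\cO'$-basis $1,\eps,\eps^2$, and $\dim\C[[t]]/R'=k-1$. The stratum $X'_{(3)}$ consists of the free $R'$-modules, so it is a single orbit of $1+t\C[[t]]$, isomorphic to $\A^{k-1}$. The stratum $X'_{(1,1,1)}$ consists of the lattices stable under $T$ and $\eps/T$. It is empty for $k<3$. For $k>3$ it is the Jacobi factor of $\C[[T,\eps/T]]$, to which induction on $k$ applies.

It remains to treat $S=X'_{(2,1)}$, the locus where $e$ has rank one. Choose $p\ge 1$ such that $t^p\C[[t]]\subset TL$ for all $L\in X'$, and put
\[
\widetilde S=\{(L,[g]):\ L\in S,\ [g]\in\mathbb P(L/t^p\C[[t]]),\ \eps g\notin TL\}.
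\]
The last condition removes a hyperplane, so $\widetilde S\to S$ is an affine bundle of rank $p-1$.

Stratify $\widetilde S$ by $v=\ord g$, and represent $[g]$ by the unique Laurent polynomial $g=t^v+\cdots$ of degree less than $p$. The map $(L,[g])\mapsto(g,g^{-1}L)$ identifies the stratum with $\A^{p-1-v}\times H_j$, where $j=k-1+v$. Here $H_j$ is the variety of $R'$-lattices $\Lambda\supset R'$ such that $\dim\Lambda/R'=j$, the element $\eps$ does not lie in $T\Lambda$, and $e$ has rank one on $\Lambda/T\Lambda$. As $e$ has rank two on $R'/TR'$, only $j\ge1$ can occur.

Let $f\in\cO'[z]$ be the minimal polynomial of $\eps$. It is monic and congruent to $z^3$ modulo $T$. For $\Lambda\in H_j$, the vectors $1$ and $\eps$ are independent in $\Lambda/T\Lambda$, because $e$ is nilpotent and does not kill $1$. Hence
\[
\Lambda=\cO'\oplus\cO'\eps\oplus\cO'\theta,\qquad \theta=T^{-j}h(\eps),
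\]
for a monic quadratic $h\in\cO'[z]$, which is unique modulo $T^j$.

Divide with remainder: $f=(z-\rho)h+h_1$ with $\deg h_1\le1$. Then $(\eps-\rho)\theta=-T^{-j}h_1(\eps)$. So a lattice of the displayed form is stable under $\eps$ if and only if $T^j$ divides $h_1$. The stable lattices of this form thus correspond to the roots $\rho$ of $f$ in $\cO'/T^j$, via $h=(f(z)-f(\rho))/(z-\rho)$. This correspondence is algebraic in both directions.

Any such root is divisible by $T$, so $h\equiv z^2\pmod T$. On $\Lambda/T\Lambda$ the operator $e$ therefore acts by
\[
1\mapsto\eps,\qquad \eps\mapsto0,\qquad \theta\mapsto-T^{-j}f(\rho)\cdot 1.
\]
It has rank one exactly when $T^{j+1}$ divides $f(\rho)$. Since $f(\rho)$ is the norm of $\rho-\eps$, its $T$-adic order is $\ord(\rho-\eps)=\min(\ord\rho,k)$. So the condition says that $j\le k-1$ and that $T^{\lceil(j+1)/3\rceil}$ divides $\rho$.

We conclude that $H_j\cong\A^{j-\lceil(j+1)/3\rceil}$ for $1\le j\le k-1$, and that $H_j$ is empty otherwise. By Lemma \ref{lem:even}, $S$ is even, and
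\[
w(S)=\sum_{j=1}^{k-1}q^{(k-1-j)+j-\lceil(j+1)/3\rceil},
\]
as claimed.
\end{proof}

\begin{corollary}
For $a=3$, the Poincar\'e polynomial of $X^\nu_\gamma$ is
\[
q^{k-1}A^\nu_{(3)}+\Bigl(\sum_{j=2}^kq^{k-1-\lceil j/3\rceil}\Bigr)A^\nu_{(2,1)}+J_{k-3}\,A^\nu_{(1,1,1)}.
\]
\end{corollary}

\subsection{Purity}

\begin{theorem}\label{thm:main}
Suppose that $a\le3$, or $k\le2$, or $k=3$ and $a\le5$. Then $X^\nu_\gamma$ is even for every $\nu$. In particular, the conclusions of Theorem \ref{thm:intromain} and Corollary \ref{cor:introrank} hold.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:simple} and \ref{prop:cubic}, all the $X'_\lambda$ are even, so Theorem \ref{thm:reduction} applies. Since $X_\gamma^\nu$ is projective, its cohomology equals its compactly supported cohomology.

For Corollary \ref{cor:introrank}, the case $N=1$ is trivial. Let $N>1$ and let $\gamma$ be elliptic. If $\gamma\notin\C[[t]]$, it stabilizes no lattice. Otherwise we subtract from $\gamma$ all terms whose exponent is divisible by $N$. Their sum lies in $\cO$, so the affine Springer fiber does not change. Now $N\nmid D$, and $a$ is a proper divisor of $N$. For $N\le7$ and for $N=9$, this forces $a\le3$.
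\end{proof}

\section{Compactified Jacobians and Hilbert schemes of planar curves}\label{sec:curves}

We finish by translating Theorem \ref{thm:main} into statements about curves.

\begin{proof}[Proof of Corollary \ref{cor:introbranch}]
In suitable coordinates, the branch is given by $x=t^{\beta_0}$ and $y=t^{\beta_1}(1+\eps)$. Its Jacobi factor is $X^{(N)}_\gamma$ for $N=\beta_0$ and $\gamma=y$. By the definition of the characteristic exponents, $a=\gcd(\beta_0,\beta_1)$ is a proper divisor of the multiplicity $\beta_0$, and $k=\beta_2-\beta_1$ when $a>1$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
Let $C$ be an integral projective rational curve whose singularities are all plane branches as in Corollary \ref{cor:introbranch}, for instance branches of multiplicity at most $7$. Then the integral cohomology of the compactified Jacobian $\overline{\mathrm{Jac}}(C)$ is torsion-free and vanishes in odd degrees. For every $l\ge0$, the Hilbert scheme $C^{[l]}$ has no odd rational cohomology.
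\end{corollary}

\begin{proof}
The compactified Jacobian of a rational curve with unibranch singularities is homeomorphic to the product of the Jacobi factors of its singular points \cite[\S3]{Bea}. The first claim follows from the K\"unneth formula.

By \cite{MY,MS}, for an integral projective curve with planar singularities there is a filtration $P$ on $H^*(\overline{\mathrm{Jac}}(C),\Q)$ such that
\[
H^d(C^{[l]},\Q)\cong\bigoplus_{\substack{i,j\ge0\\ i+j\le l}}\gr^P_iH^{d-2j}(\overline{\mathrm{Jac}}(C),\Q).
\]
For odd $d$, the right-hand side vanishes by the first claim.
\end{proof}

\end{document}
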